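\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Vol}{Vol}

\title{A short proof of the Dong--Lin monotonicity formulae and a Bernstein type application}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We derive the monotonicity formulae of Dong and Lin for vector bundle valued $p$-forms, both Riemannian and K\"ahler, from one integration by parts. The proof uses no integration over level sets, no coarea formula and no differential inequality, and it needs no assumption on the critical points of the exhaustion function. As an application, we shorten the proof of their Bernstein theorem for minimal real K\"ahler submanifolds and remove the pointwise decay hypothesis from its $L^2$ version.
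\end{abstract}

\section{Introduction}

Since the work of Baird and Eells \cite{BE} on maps and of Sealey \cite{Se} on forms, many growth estimates for the energy have been traced to one fact: the stress-energy tensor is divergence free. Monotonicity formulae on geodesic balls were obtained by Price \cite{Pr}, Karcher and Wood \cite{KW}, Xin \cite{Xi}, and Dong and Wei \cite{DW}. For maps from K\"ahler manifolds, Takegoshi \cite{Ta} and Dong \cite{Do} worked with more general exhaustion functions. The main result of Dong and Lin \cite[Theorems 3.1 and 3.4]{DL} is a monotonicity formula of this kind for every $p$-form satisfying the conservation law, together with a sharper one for $J$-invariant forms on K\"ahler manifolds.

The proof in \cite{DL} applies the divergence theorem on each regular sublevel set and estimates the boundary integral. It then compares that integral with a derivative of the energy by the coarea formula, and integrates the resulting differential inequality. In the K\"ahler case these steps are repeated after a computation in a unitary frame. The later treatments for geodesic balls in \cite{Af,We} follow the same scheme.

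In this paper we replace all these steps by one integration by parts, whose outcome is the desired inequality itself (Lemma 3.1). The K\"ahler case needs no separate argument: since the stress-energy tensor is $J$-invariant, the Hessian paired with it may be averaged under $J$. We obtain both formulae with the original exponents (Theorem 3.1).

The test function is borrowed. With exponent $2$ and the Euclidean distance, it gives Simon's monotonicity identity for surfaces \cite[(1.2)]{Si}; see \cite{Vo} for a later use and \cite{Sc} for related Riemannian inequalities. The pointwise estimates of the stress-energy tensor are those of \cite{DL}. Our observation is that this test function needs only two inequalities for a vector field, and that these are exactly what a $p$-exhaustion function supplies.

Because level sets need no regularity, the same lemma applies to the intrinsic distance of a complete submanifold. For a minimal real K\"ahler submanifold $M^n\to\mathbb R^N$ with $n\ge4$, it gives a monotonicity formula for the second fundamental form $A$ on geodesic balls (Theorem 4.1). Hence $M$ is a plane whenever $A\in L^2$. This is \cite[Theorem 5.3]{DL} without its decay hypothesis. We also reprove \cite[Theorem 5.4]{DL}, which has the same conclusion for $A\in L^n$ and extends a theorem of Moore \cite{Mo}. Here we avoid the Gauss maps, the unique continuation, and the sharp curvature decay at infinity used in \cite{DL}.

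\section{Conservation laws and exhaustion functions}

This section fixes the notation. Let $(M,g)$ be an $n$-dimensional Riemannian manifold without boundary, and let $\omega$ be a smooth $p$-form with values in a Riemannian vector bundle over $M$. Its norm is given by $|\omega|^2=\sum_{i_1<\dots<i_p}|\omega(e_{i_1},\dots,e_{i_p})|^2$ in an orthonormal frame. Put $(\omega\odot\omega)(X,Y)=\langle i_X\omega,i_Y\omega\rangle$, so that
\begin{equation}\label{trace}
\omega\odot\omega\ge0,\qquad \tr(\omega\odot\omega)=p|\omega|^2 .
\end{equation}
The \emph{stress-energy tensor} of $\omega$ is
\[
S_\omega=\tfrac12|\omega|^2g-\omega\odot\omega ,
\]
and the \emph{conservation law} is the equation $\Div S_\omega=0$. We identify symmetric $2$-tensors with endomorphisms. Under the conservation law, the product rule gives
\begin{equation}\label{prod}
\Div(S_\omega\nabla\Psi)=\langle S_\omega,\Hess\Psi\rangle\qquad\text{for }\Psi\in C^2(M).
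\end{equation}

An \emph{exhaustion function} is a locally Lipschitz function $\Phi\ge0$ whose sublevel sets $B_\Phi(\rho)=\{\Phi<\rho\}$ are relatively compact. Suppose that $\Psi=\Phi^2$ is smooth and that $k_2=\sup|\nabla\Phi|^2$ is finite. Following \cite{DL}, we call $\Phi$ a \emph{real $p$-exhaustion function} if the eigenvalues $\lambda_1\le\dots\le\lambda_n$ of $\Hess\Psi$ satisfy
\[
k_1=\inf_M\,(\lambda_1+\dots+\lambda_n-2p\lambda_n)>0 .
\]
When $M$ is K\"ahler and $n=2m$, we call $\Phi$ a \emph{complex $p$-exhaustion function} if the eigenvalues $\epsilon_1\le\dots\le\epsilon_m$ of the complex Hessian of $\Psi$ satisfy
\[
\overline k_1=\inf_M\,(\epsilon_1+\dots+\epsilon_m-p\epsilon_m)>0 .
\]
Either condition forces $k_2>0$. In \cite{DL} it is also assumed that $M$ is complete and that the critical points of $\Psi$ are discrete. Theorem 3.1 needs neither assumption.

On a K\"ahler manifold, write $J^*H=H(J\cdot,J\cdot)$ and $H^J=\frac12(H+J^*H)$ for a symmetric $2$-tensor $H$. The isometry $e\mapsto\eta=(e-iJe)/\sqrt2$ from $TM$ onto $T^{1,0}M$ satisfies $H(\eta,\overline\eta)=H^J(e,e)$. Thus $(\Hess\Psi)^J$ is the complex Hessian viewed as a real tensor, and its eigenvalues are $\epsilon_1,\epsilon_1,\dots,\epsilon_m,\epsilon_m$. The form $\omega$ is called \emph{$J$-invariant} if $J^*(\omega\odot\omega)=\omega\odot\omega$. In that case $J^*S_\omega=S_\omega$, and since $J$ is orthogonal,
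\begin{equation}\label{average}
\langle S_\omega,H\rangle=\langle S_\omega,H^J\rangle .
\end{equation}

\section{Monotonicity and vanishing theorems}

\begin{lemma}
Let $\Phi$ be an exhaustion function, $Y$ a $C^1$ vector field, $u$ a continuous function, and $\lambda>0$. Suppose that almost everywhere
\begin{equation}\label{two}
\Div Y\ge\lambda u,\qquad \langle Y,\nabla\Phi\rangle\le\Phi u .
\end{equation}
Then $\rho^{-\lambda}\int_{B_\Phi(\rho)}u\,dv$ is nondecreasing for $\rho>0$.
\end{lemma}

\begin{proof}
For $0<a<b$, the function
\[
f=\big(\max(\Phi,a)^{-\lambda}-b^{-\lambda}\big)_+
\]
is nonnegative, Lipschitz and compactly supported. Almost everywhere, $\nabla f$ equals $-\lambda\Phi^{-\lambda-1}\nabla\Phi$ on $\{a\le\Phi<b\}$ and $0$ elsewhere. (This includes the levels $a$ and $b$, since the gradient of a Lipschitz function vanishes almost everywhere on each of its level sets.) Integrating by parts and using \eqref{two}, we get
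\begin{equation}\label{parts}
\begin{aligned}
0=\frac1\lambda\int_M\big(f\Div Y+\langle Y,\nabla f\rangle\big)\,dv
&\ge\int_M fu\,dv-\int_{\{a\le\Phi<b\}}\Phi^{-\lambda}u\,dv\\
&=a^{-\lambda}\int_{B_\Phi(a)}u\,dv-b^{-\lambda}\int_{B_\Phi(b)}u\,dv ,
\end{aligned}
\end{equation}
which is the assertion.
\end{proof}

\begin{theorem}[{\cite[Theorems 3.1 and 3.4]{DL}}]
Let $\omega$ be a vector bundle valued $p$-form on $M$ with $\Div S_\omega=0$. Assume one of the following:

(i) $\Phi$ is a real $p$-exhaustion function, and $\lambda=k_1/(2k_2)$;

(ii) $M$ is K\"ahler, $\omega$ is $J$-invariant, $\Phi$ is a complex $p$-exhaustion function, and $\lambda=\overline k_1/k_2$.

\noindent Then, for all $0<\rho_1\le\rho_2$,
\begin{equation}\label{mono}
\frac1{\rho_1^\lambda}\int_{B_\Phi(\rho_1)}|\omega|^2dv\le
\frac1{\rho_2^\lambda}\int_{B_\Phi(\rho_2)}|\omega|^2dv .
\end{equation}
\end{theorem}

\begin{proof}
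Put $H=\Hess\Psi$ in case (i) and $H=(\Hess\Psi)^J$ in case (ii), and let $\mu$ be the largest eigenvalue of $H$. In both cases the hypothesis gives $\tr H-2p\mu\ge2\lambda k_2$. Let $Y=S_\omega\nabla\Psi$. By \eqref{trace}--\eqref{average},
\begin{align*}
\Div Y&=\langle S_\omega,H\rangle\ge\tfrac12|\omega|^2(\tr H-2p\mu)\ge\lambda k_2|\omega|^2,\\
\langle Y,\nabla\Phi\rangle&=2\Phi\,S_\omega(\nabla\Phi,\nabla\Phi)\le\Phi|\omega|^2|\nabla\Phi|^2\le\Phi k_2|\omega|^2 .
\end{align*}
Apply Lemma 3.1 with $u=k_2|\omega|^2$.
\end{proof}

This completes the proof of the main theorem. The rest of the paper concerns its variants and applications. Letting $\rho_2\to\infty$ gives the vanishing theorem.

\begin{corollary}
In the setting of Theorem 3.1, if $\int_{B_\Phi(\rho)}|\omega|^2dv=o(\rho^\lambda)$ as $\rho\to\infty$, then $\omega=0$.
\end{corollary}

The same computation gives the formula outside a compact set.

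\begin{corollary}[{cf.\ \cite[Theorem 3.2]{DL}}]
Let $\Div S_\omega=0$, and let $\Phi$ be an exhaustion function for which (i) or (ii) holds on $\Omega=M\setminus B_\Phi(R_0)$, with the constants computed on $\Omega$. Suppose that $B_\Phi(R_0)$ has $C^1$ boundary with outer unit normal $\nu$, and that $|i_\nu\omega|^2\le\frac12|\omega|^2$ on this boundary. Then \eqref{mono} holds for $R_0<\rho_1\le\rho_2$, with both integrals restricted to $\Omega$.
\end{corollary}

\begin{proof}
Carry out \eqref{parts} on $\Omega$. Since $\nabla\Psi=|\nabla\Psi|\nu$ on $\partial\Omega$, the zero on the left is replaced by
$-\lambda^{-1}\int_{\partial\Omega}f\,|\nabla\Psi|\,S_\omega(\nu,\nu)\,ds$, which is nonpositive.
\end{proof}

\begin{remark}
(1) A $J$-invariant $1$-form satisfies $2|\omega(v)|^2=|\omega(v)|^2+|\omega(Jv)|^2\le|\omega|^2$ for unit vectors $v$, so the boundary condition holds on every regular level. Letting regular values decrease to $R_0$ gives \cite[Theorem 3.5]{DL}. There the critical points are discrete, so $\{\Phi=R_0\}$ is a null set.

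(2) The volume formulae of \cite[\S4]{DL} come from taking $p=0$ and $\omega=1$, and restricting $\Psi$ to a properly immersed minimal submanifold. Such a restriction may have nondiscrete critical points, as $|x|^2$ does along the waist of a centred catenoid. Theorem 3.1 applies to it directly.
\end{remark}

\section{Application to minimal real K\"ahler submanifolds}

Let $x:M^n\to\mathbb R^N$ be a minimal isometric immersion of a complete connected manifold, with second fundamental form $A$. We do not assume that $x$ is proper. Fix $o\in M$ and translate so that $x(o)=0$. Let $r=d(o,\cdot)$ be the intrinsic distance, and let $B_q(R)$ denote the geodesic ball of radius $R$ about $q$. The extrinsic distance $\rho=|x|$ satisfies
\begin{equation}\label{hess}
\rho\le r,\qquad |\nabla\rho^2|\le2\rho,\qquad \Hess\rho^2=2g+2\langle A,x\rangle .
\end{equation}

If $M$ is K\"ahler, it is called a \emph{minimal real K\"ahler submanifold}. Dajczer and Rodr\'{\i}guez \cite{DR} showed that then $J^*A=-A$. Indeed, the Gauss equation and the K\"ahler symmetry of the curvature tensor give
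\[
-|A|^2=\sum_{i,j}R(e_i,e_j,e_j,e_i)=\sum_{i,j}R(e_i,e_j,Je_j,Je_i)=\langle A,J^*A\rangle ,
\]
so that $|A+J^*A|^2=0$.

\begin{theorem}
Let $M$ be a complete connected minimal real K\"ahler submanifold of real dimension $n\ge4$. Then
\[
R^{2-n}\int_{B_o(R)}|A|^2dv
\]
is nondecreasing for $R>0$.
\end{theorem}

\begin{proof}
Regard $A$ as a $1$-form with values in $T^*M\otimes T^\perp M$. The Gauss equation gives $A\odot A=-\Ric$, so $S_A$ is the Einstein tensor of $M$. It is therefore divergence free and $J$-invariant. By \eqref{trace}, its eigenvalues lie in $[-\frac12|A|^2,\frac12|A|^2]$. Since $J^*A=-A$, we have $(\Hess\rho^2)^J=2g$. Hence $Y=S_A\nabla\rho^2$ satisfies
\[
\Div Y=2\tr S_A=(n-2)|A|^2,\qquad \langle Y,\nabla r\rangle\le|Y|\le r|A|^2 .
\]
Apply Lemma 3.1 with $\Phi=r$ and $u=|A|^2$.
\end{proof}

\begin{remark}
Pairing the extrinsic vector field with the intrinsic distance is a known device for estimating volumes; see \cite[Appendix 2]{LMMV}. For closed complex submanifolds, the analogue of Theorem 4.1 on extrinsic balls is an instance of Lelong's monotonicity for closed positive currents \cite{Le}.
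\end{remark}

\begin{theorem}
Let $M$ be as in Theorem 4.1. Each of the following conditions implies that $M$ is an affine $n$-plane:

(a) $\int_{B_o(R)}|A|^2dv=o(R^{n-2})$ as $R\to\infty$;

(b) $r|A|\to0$ as $r\to\infty$;

(c) $\int_M|A|^n dv<\infty$.
\end{theorem}

\begin{proof}
Under (a), Theorem 4.1 gives $A=0$. It remains to show that (c) $\Rightarrow$ (b) $\Rightarrow$ (a). These implications hold for all complete minimal submanifolds of dimension $n\ge3$. They are essentially due to Anderson \cite{An} (see also \cite{BJM,KS}), and we include the standard arguments for completeness.

\smallskip
(c) $\Rightarrow$ (b). First suppose that $|A|(q)=1$ and $|A|\le2$ on $B_q(s)$. Then a neighbourhood of $q$ in $B_q(s)$ is the graph of a map $w$ over a disc in $T_qM$, where the radius of the disc and a $C^2$ bound for $w$ depend only on $s,n,N$. The map $w$ solves the minimal surface system $g^{ij}(Dw)\,\partial_{ij}w=0$, so the Schauder estimates bound it in $C^{2,1/2}$ on a smaller disc. Thus $|A|\ge\frac12$ over a disc of definite radius, and
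\begin{equation}\label{local}
\int_{B_q(s)}|A|^n dv\ge c(s,n,N)>0 .
\end{equation}

Now let $r(y)|A|(y)\ge\delta>0$, and put $t=r(y)/2$. Let $q$ maximize $(t-d(y,\cdot))|A|$ on $\overline{B_y(t)}$, and put $\sigma=t-d(y,q)$. Then $\sigma|A|(q)\ge\delta/2$, and $|A|\le2|A|(q)$ on $B_q(\sigma/2)\subset\{r>t\}$. The integral of $|A|^n$ is scale invariant, so \eqref{local} with $s=\delta/4$ gives
\[
\int_{\{r>t\}}|A|^n dv\ge c(\delta/4,n,N).
\]
Under (c) this is impossible for large $t$, which proves (b).

\smallskip
(b) $\Rightarrow$ (a). By \eqref{hess}, $\Hess(\rho^2/2)=g+o(1)$ as $r\to\infty$. Integrating once and twice along minimizing geodesics from $o$ gives $\rho|\nabla\rho|\ge(1-o(1))r$ and $\rho^2=(1+o(1))r^2$. Hence $\rho$ is proper and $|\nabla\rho|\to1$. For $t$ at least some $t_0$, the levels $\Sigma_t=\{\rho=t\}$ are therefore compact, smooth and mutually diffeomorphic. In particular, they have a fixed finite number of components.

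The principal curvatures of $\Sigma_t$ in $M$ are the eigenvalues of $\Hess(\rho^2/2)/(\rho|\nabla\rho|)$ on $T\Sigma_t$, so they equal $(1+o(1))/t$. The sectional curvatures of $M$ along $\Sigma_t$ are $O(|A|^2)=o(t^{-2})$. By the Gauss equation, those of $\Sigma_t$ are $(1+o(1))/t^2$. Since $\dim\Sigma_t\ge2$, Bishop's volume comparison on each component gives $\Vol(\Sigma_t)=O(t^{n-1})$. Consequently
\[
\int_{B_o(R)}|A|^2dv\le\int_{\{\rho<R\}}|A|^2dv
=O(1)+\int_{t_0}^R\!\int_{\Sigma_t}\frac{|A|^2}{|\nabla\rho|}\,ds\,dt=o(R^{n-2}).\qedhere
\]
\end{proof}

\begin{remark}
Case (c) is \cite[Theorem 5.4]{DL}. Case (a) contains \cite[Theorem 5.3]{DL}, which assumes both $\int_M|A|^2dv<\infty$ and $|A|=o(1/\rho)$. In (a) one cannot replace $o$ by $O$, as the product of a catenoid with $\mathbb C^{n/2-1}$ shows.
\end{remark}

\end{document}
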